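\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Muniv}{\mathcal{M}_{\mathrm{univ}}}
\newcommand{\RX}{\mathfrak{R}\mathcal{X}}
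\newcommand{\RG}{\mathfrak{R}\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\MacP}{MacP}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}

\title[The signed Goldman--Iwahori Grassmannian]{The Signed Goldman--Iwahori Grassmannian\\ and the Mn\"ev--Ziegler Conjecture in the Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a real closed field $K$, K\"uhn and Kuhrs identified the limit of all real tropicalizations of projective space with the real tropical linear space of a universal oriented valuated matroid. We pass from points to linear subspaces, including the non-realizable ones. For a single embedding these form the combinatorial Grassmannian of Mn\"ev and Ziegler, which need not have the homotopy type of the real Grassmannian. Our first main result shows that over $\R$ this failure disappears in the limit: the inverse system of combinatorial Grassmannians is pro-homotopy equivalent to the real Grassmannian, in every rank and dimension. Our second main result shows that this property characterizes Archimedean fields. Over every other real closed field the limit has infinitely many connected components, once rank and corank are large enough. We also prove that every oriented valuated matroid extends to a quotient of the universal one.
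\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The signed Goldman--Iwahori space $\RX(V)$ of a vector space $V=K^n$ over a real closed field consists of the homothety classes of signed seminorms on $V^*$. K\"uhn and Kuhrs \cite{KK} introduced it as a linear counterpart of the real analytification of \cite{JSY}. In the spirit of \cite{Payne, BKKUV}, they proved that it is the limit of the real tropicalizations of all linear embeddings of $\mathbb P(V)$, and also the real tropical linear space of the universal realizable oriented valuated matroid $\Muniv$. They ask what happens to such limits when non-realizable matroids are admitted. This paper studies the question for the matroids that lie inside $\Muniv$, that is, for its quotients.

Realizability makes no difference to the topology of a single real tropical linear space: by a theorem of Olarte, Rinc\'on, and Smith \cite{ORS}, it is always a real projective space. The difficulty lies in the parameter spaces. A linear embedding of $\mathbb P(V)$ is given by a finite spanning set $E\subset V^*$, and has an oriented matroid $\M_E$. The rank $k$ quotients of $\M_E$, ordered by weak maps, form the \emph{combinatorial Grassmannian} $\G_k(E)$. If $E$ is a basis, this is the \emph{MacPhersonian} $\MacP(k,n)$ of all rank $k$ oriented matroids on $n$ elements. Motivated by the work of Gelfand and MacPherson on Pontryagin classes \cite{GM}, Mn\"ev and Ziegler \cite[Conjecture 2.2]{MZ} conjectured that the order complex $|\G_k(E)|$ is always homotopy equivalent to $\Gr_k(\R^n)$.

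The conjecture holds for $k\leq 2$ by Babson \cite{Babson}, and for $\MacP(3,n)$ by Dobbins \cite{Dobbins}. In general it is false, as Liu \cite{Liu} showed by constructing a realizable oriented matroid with disconnected extension space. In tropical geometry, however, one does not expect a fixed embedding to be faithful. One expects its defects to disappear as coordinates are added. For $E\subseteq E'$ there is a restriction map $\res\colon\G_k(E')\to\G_k(E)$, and we consider the compact space
\[
\G_k(V)\coloneqq\varprojlim_{E}\,|\G_k(E)|\, .
\]
For $k=1$ this is $\RX(V)$, taken with the trivial absolute value. We ask whether the Mn\"ev--Ziegler conjecture holds for this limit. The answer depends on the field.

We call $K$ \emph{Archimedean} if its ordering is, that is, if $K\subseteq\R$. In this case there are natural comparison maps $\gamma_E\colon\Gr_k(\R^n)\to|\G_k(E)|$.

\begin{maintheorem}[Theorems \ref{thm:retraction} and \ref{thm:limit}]\label{main:A}
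Let $K$ be Archimedean and $1\leq k\leq n$. The maps $\gamma_E$ form a pro-homotopy equivalence from $\Gr_k(\R^n)$ to the inverse system $(|\G_k(E)|)_E$. In particular, $\G_k(V)$ has the shape of the real Grassmannian, and
\[
\check H^*(\G_k(V);\Z)\cong H^*(\Gr_k(\R^n);\Z)\, .
\]
Moreover, $\gamma_E$ has a left homotopy inverse as soon as the vectors $\pm f/|f|$, $f\in E$, are $\frac1{100k}$-dense in the unit sphere.
\end{maintheorem}

Thus every extra component, homotopy class, or homology class of a combinatorial Grassmannian over $\R$ fails to lift to some finite refinement.

For an arbitrary $K$ with a compatible absolute value we also keep track of valuations. We define the \emph{signed Goldman--Iwahori Grassmannian} $\RG_k(V)$ to be the space of rank $k$ oriented valuated quotients of $\Muniv$ (Definition \ref{def:RG}), so that $\RG_1(V)=\RX(V)$.

\begin{maintheorem}[Theorem \ref{thm:disconnected}]\label{main:B}
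Let $K$ be a real closed field that is not Archimedean. If $\min(k,n-k)\geq 7$ and $\max(k,n-k)\geq 17$, then both $\G_k(V)$ and $\RG_k(V)$ have infinitely many connected components.
\end{maintheorem}

For $n\geq 33$ the condition reads $7\leq k\leq n-7$. Together, the two theorems say that \emph{the Mn\"ev--Ziegler conjecture holds in the limit if and only if $K$ is Archimedean}. In particular it fails over the real Puiseux series. By the Tarski--Seidenberg principle the same finite posets $\G_k(E)$ occur over all real closed fields, so no single embedding detects the difference. It is reflected over $\R$ in the fact that the size of the refinement needed in Theorem \ref{main:A} cannot be bounded in terms of $|E|$ (Corollary \ref{cor:nobound}).

One might guess that Theorem \ref{main:A} holds because non-realizable matroids do not survive in the limit. In fact all of them survive.

\begin{maintheorem}[Theorem \ref{thm:lifting}]\label{main:C}
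Over every real closed field, every oriented valuated matroid of rank $k$ on $n$ elements is the restriction of a point of $\RG_k(K^n)$ to the standard coordinates. In particular, all restriction maps $\G_k(E)\to\MacP(k,n)$ are surjective.
\end{maintheorem}

Theorem \ref{main:A} rests on an approximate form of realizability: every quotient of a dense configuration is close to a linear subspace. For Theorem \ref{main:B} we start from the $2$-sum of two copies of Hall's oriented matroid with a mutation-free element \cite{Hall}. This $2$-sum is due to Gu and Knauer \cite{GK}, who used it to disprove the simplex conjecture of Las Vergnas and to disconnect the mutation graph. We show that it traps ratios of Pl\"ucker coordinates: weak inequalities between them force the corresponding strict ones. This produces an open and closed set in a combinatorial Grassmannian. If the constant in the inequalities is infinitesimal, Theorem \ref{main:C} provides a point of this set that lifts to all refinements.

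\subsection*{Conventions}
Throughout, $K$ is real closed, $V=K^n$, and $e_1,\dots,e_n$ is the standard basis of $V^*$. We write $[n]=\{1,\dots,n\}$, and $S+a$ and $S-a$ for adding and removing an element. Our reference for oriented matroids is \cite{OM}. For $\N',\N$ of equal rank on the same set, we write $\N'\leq\N$ if they have chirotopes with $\chi'(B)\in\{0,\chi(B)\}$ for all $B$. Equivalently, every covector of $\N'$ lies below a covector of $\N$ \cite[\S 7.7]{OM}. A finite poset carries the topology whose open sets are the upward closed sets.

\section{Quotients of the Universal Matroid}\label{sec:quotients}

We define the two parameter spaces and the map between them. We allow arbitrary value groups, since a non-Archimedean ordered field need not have a non-trivial compatible absolute value with values in $\R$.

\subsection{Oriented Valuated Matroids}
Let $\Gamma$ be a totally ordered abelian group, written multiplicatively, and let $\HH_\Gamma=\{0\}\cup\pm\Gamma$. A finite family in $\HH_\Gamma$ is \emph{null} if all its members are zero, or if its largest modulus occurs with both signs. The \emph{composition} $\alpha\circ\beta$ is $\alpha$ if $|\alpha|\geq|\beta|$, and $\beta$ otherwise.

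A \emph{Grassmann--Pl\"ucker function} of rank $r$ on a set $Z$ is a non-zero alternating map $\varphi\colon Z^r\to\HH_\Gamma$ such that the family
\begin{equation}\label{eq:GP}
\big((-1)^i\varphi(x_0,\dots,\hat x_i,\dots,x_r)\,\varphi(x_i,y_1,\dots,y_{r-1})\big)_{i=0,\dots,r}
\end{equation}
is null for all $x_i,y_j\in Z$. Up to scaling, these are the oriented matroids if $\Gamma$ is trivial, and the oriented valuated matroids if $\Gamma=\R_{>0}$ \cite{BB}. Direct sums and contractions are defined as usual.

Let $|\cdot|\colon K\to\Gamma\cup\{0\}$ be a valuation that is compatible with the ordering, meaning that $0\leq a\leq b$ implies $|a|\leq|b|$. Write $\overline a=\sgn(a)|a|$. The function $\overline{\det}$ on $(V^*)^n$ defines the universal matroid $\Muniv$. A \emph{signed seminorm} is a map $\|\cdot\|\colon V^*\to\HH_\Gamma$ such that $\|\lambda f\|=\overline\lambda\|f\|$ and $(\|f\|,\|g\|,-\|f+g\|)$ is null, for all $\lambda\in K$ and $f,g\in V^*$. For $\Gamma=\R_{>0}$ this agrees with the definition in \cite[\S 4.1]{KK}.

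\begin{definition}\label{def:RG}
A rank $k$ \emph{quotient of $\Muniv$} is a Grassmann--Pl\"ucker function $(V^*)^k\to\HH_\Gamma$ that is a signed seminorm in each variable. For $\Gamma=\R_{>0}$, the \emph{signed Goldman--Iwahori Grassmannian} $\RG_k(V)$ is the space of these functions, with the topology of pointwise convergence, modulo $\R^*$.
\end{definition}

In other words, we require all cocircuits to be points of $\RX(V)$.

\subsection{Combinatorial Grassmannians}
Let $E\subset V^*\setminus\{0\}$ be a finite spanning set. The covectors of $\M_E$ are the sign vectors $\sgn_E(x)=(\sgn f(x))_{f\in E}$ for $x\in V$.

\begin{definition}[\cite{MZ}]
The \emph{combinatorial Grassmannian} $\G_k(E)$ is the poset of all rank $k$ oriented matroids on $E$ whose covectors are covectors of $\M_E$.
\end{definition}

A chirotope $\chi$ thus defines an element of $\G_k(E)$ if and only if
\begin{equation}\label{eq:Q}
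\text{for each }S\in E^{k-1}\text{ there is }x\in V\text{ with }\chi(S,f)=\sgn f(x)\text{ for all }f\in E.
\end{equation}
By \eqref{eq:Q}, we may extend $\chi$ to multiples of elements of $E$ by $\chi(S,\lambda f)=\sgn(\lambda)\chi(S,f)$. Since $E$ spans, restriction from any $E'\supseteq E$ preserves the rank. It gives an order-preserving map $\res\colon\G_k(E')\to\G_k(E)$.

\begin{example}
The poset $\G_1(E)$ consists of the non-zero covectors of $\M_E$ up to sign. Its order complex is the projectivized real Bergman fan. By \cite[Theorem A and \S 8]{KK}, the limit $\G_1(V)$ is therefore $\RX(V)$ for the trivial absolute value.
\end{example}

\begin{lemma}\label{lem:signmap}
If $\varphi$ is a rank $k$ quotient of $\Muniv$, then $\sgn\varphi$ restricts to an element of $\G_k(E)$. The resulting maps $\RG_k(V)\to\G_k(E)$ are continuous and commute with restriction.
\end{lemma}
\begin{proof}
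A signed seminorm that vanishes on a spanning set is zero. Applying this in each variable shows that $\varphi$ is non-zero on $E^k$, so $\sgn\varphi$ is a chirotope on $E$. The vectors on which a signed seminorm is non-negative are closed under addition. Hence each $\sgn\varphi(S,\cdot)$ is orthogonal to all circuits of $\M_E$, and is therefore a covector. Continuity holds because non-zero signs are locally constant.
\end{proof}

\section{The Lifting Theorem}\label{sec:lifting}

In this section we extend an arbitrary Grassmann--Pl\"ucker function from a basis of $V^*$ to all of $V^*$, by keeping one dominant term of the Cauchy--Binet formula. The construction combines the union of oriented matroids of Lawrence and Weinberg \cite{LW} with the union of valuated matroids \cite{Murota}. Its basic step is a valuated version of the lexicographic extensions of Las Vergnas \cite[\S 7.2]{OM}.

\begin{lemma}\label{lem:merge}
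Let $\varphi$ be a Grassmann--Pl\"ucker function of rank $r$ on $Z$, let $a,b\in Z$, and let $p$ be a new element. The alternating extension of $\varphi$ to $Z+p$ given by
\[
\varphi(p,z)=\varphi(a,z)\circ\varphi(b,z),\qquad z\in Z^{r-1},
\]
is a Grassmann--Pl\"ucker function.
\end{lemma}
\begin{proof}
If $p$ is repeated among the $x_i$ or among the $y_j$, then \eqref{eq:GP} is null by alternation. So assume that $p$ occurs, and at most once in each list.

In each term, substitute $a$ or $b$ for each occurrence of $p$, in all possible ways. The \emph{size} of a substituted term is the pair consisting of its modulus and the number of times $a$ was substituted, and we order sizes lexicographically. Every non-zero term of \eqref{eq:GP} is a substituted term. Conversely, a non-zero substituted term of the largest size is a term of \eqref{eq:GP}, because passing to the choice made by $\circ$ would otherwise increase its size. It therefore suffices to show, for each $j$, that the substituted terms using $a$ exactly $j$ times form a null family.

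If all occurrences of $p$ receive the same element, this is a relation \eqref{eq:GP} on $Z$. The only other case is $x_0=y_1=p$ and $j=1$. The term $i=0$ of \eqref{eq:GP} then vanishes and we discard it. Let $F_{ab}$ and $F_{ba}$ be the families of terms with $i\geq1$ obtained from $(x_0,y_1)=(a,b)$ and $(b,a)$, and put
\[
T=\varphi(x_1,\dots,x_r)\,\varphi(a,b,y_2,\dots,y_{r-1})\, .
\]
Both $(T,F_{ab})$ and $(-T,F_{ba})$ are null. If the largest modulus in $(F_{ab},F_{ba})$ exceeds $|T|$, it occurs with both signs in one of the two families. Otherwise, either all terms vanish, or $F_{ab}$ contains $-T$ and $F_{ba}$ contains $T$. In each case $(F_{ab},F_{ba})$ is null.
\end{proof}

The same comparison of sizes shows that the pointwise composition of two signed seminorms is a signed seminorm. For $\Gamma=\R_{>0}$ this is in \cite[\S 4.1]{KK}.

\begin{theorem}\label{thm:lifting}
For every Grassmann--Pl\"ucker function $\varphi_0\colon[n]^k\to\HH_\Gamma$ there is a quotient $\varphi$ of $\Muniv$ with $\varphi(e_{i_1},\dots,e_{i_k})=\varphi_0(i_1,\dots,i_k)$ for all $i_1,\dots,i_k$.
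\end{theorem}
\begin{proof}
Let $\psi$ be the direct sum of $\overline{\det}$ and $\varphi_0$. It has rank $n+k$ on $V^*\sqcup[n]$. For $i=1,\dots,n$, apply Lemma \ref{lem:merge} to the pair $(i,e_i)$ and call the new element $p_i$. Set
\[
\varphi(f_1,\dots,f_k)=(-1)^k\psi(p_1,\dots,p_n,f_1,\dots,f_k)\, .
\]
By construction, $\varphi$ is a composition, in a fixed order, of the $2^n$ functions
\[
(-1)^k\psi(z_1,\dots,z_n,f_1,\dots,f_k),\qquad z_i\in\{i,e_i\}\, .
\]
Each of them is a constant times the signed value of a $k\times k$ minor of $(f_1,\dots,f_k)$. Hence $\varphi$ is a signed seminorm in each variable.

At $(e_{i_1},\dots,e_{i_k})$ with distinct indices, only the function with $z_i=i$ exactly for $i\in\{i_1,\dots,i_k\}$ can be non-zero. After $k$ transpositions, its value is $\overline{\det}(e_1,\dots,e_n)\,\varphi_0(i_1,\dots,i_k)$. So $\varphi$ extends $\varphi_0$. In particular it is non-zero, and as a contraction of $\psi$ it is a Grassmann--Pl\"ucker function.
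\end{proof}

Together with Lemma \ref{lem:signmap}, this proves Theorem \ref{main:C}.

\section{The Limit Theorem over Archimedean Fields}\label{sec:archimedean}

In this section $K\subseteq\R$. The covectors of $\M_E$ are the same over $K$ and over $\R$, so we work in $\R^n$, which we identify with its dual. We write $P_W$ for the orthogonal projection onto a subspace $W$, and $\|\cdot\|$ for the operator norm. If $\dim W=\dim W'$, then $\|P_W-P_{W'}\|$ is the largest distance from a unit vector of $W$ to $W'$.

\subsection{Dense Configurations}
Put $\hat E=\{\pm f/|f|\mid f\in E\}$, and extend covectors to $\hat E$ in the obvious way. We call $E$ \emph{$\eps$-dense} if every unit vector is within distance $\eps$ of $\hat E$. As $K$ is dense in $\R$, every $E$ is contained in an $\eps$-dense set. For $\N\in\G_k(E)$, consider the symmetric cone
\[
C(\N)=\{x\in\R^n\mid \sgn_E(x)\text{ is a covector of }\N\}\, .
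\]

\begin{lemma}\label{lem:flat}
Let $E$ be $\eps$-dense with $\eps\leq\frac{1}{100k}$. For every $\N\in\G_k(E)$ there is a $k$-dimensional subspace $W_\N\subseteq\R^n$ such that:
\begin{enumerate}[(a)]
\item every $z\in C(\N)$ satisfies $\dist(z,W_\N)\leq4k\eps|z|$,
\item for every $w\in W_\N$ there is $z\in C(\N)$ with $|z|\leq|w|$ and $|z-w|\leq5k\eps|w|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any $k-1$ elements lie in the zero set of a non-zero covector of $\N$. So we can choose successively unit vectors $x_j\in C(\N)$ and elements $u_j\in\hat E$, for $j=1,\dots,k$, such that
\[
\langle u_i,x_j\rangle=0\quad\text{for }i<j,\qquad |u_j-x_j|\leq\eps\, .
\]
The covectors $X_j=\sgn_E(x_j)$ show that $u_1,\dots,u_k$ is a basis of $\N$. Moreover $|\langle x_i,x_j\rangle|\leq\eps$ for $i\neq j$, so the $x_j$ are linearly independent. Let $W_\N$ be their span.

(a) Let $z\in C(\N)$ be a unit vector and $Z_0=\sgn_E(z)$. We define signs $\sigma_j$ and covectors $Z_j$ of $\N$ that vanish on $u_1,\dots,u_j$. If $Z_{j-1}(u_j)=0$, put $\sigma_j=1$ and $Z_j=Z_{j-1}$. Otherwise put $\sigma_j=-Z_{j-1}(u_j)$, and obtain $Z_j$ by eliminating $u_j$ between $Z_{j-1}$ and $\sigma_jX_j$. In both cases $Z_j$ is positive wherever $Z_{j-1}$ and $\sigma_jX_j$ both are. Since $Z_k$ vanishes on a basis, it is zero. Hence no element of $\hat E$ is positive on all of $z,\sigma_1x_1,\dots,\sigma_kx_k$.

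Suppose that $d=\dist(z,W_\N)>4k\eps$. Let $\nu$ be the unit vector orthogonal to $W_\N$ with $\langle\nu,z\rangle=d$, and let $v=\nu+2\eps\sum_j\sigma_jx_j$. Then $1\leq|v|\leq1.02$, and
\[
\langle v,\sigma_jx_j\rangle\geq2\eps(1-k\eps)>\eps|v|,\qquad \langle v,z\rangle\geq d-2k\eps>\eps|v|\, .
\]
So an element of $\hat E$ within $\eps$ of $v/|v|$ is positive on all these vectors, a contradiction.

(b) Assume $|w|=1$ and complete $w$ to an orthonormal basis $w,w_2,\dots,w_k$ of $W_\N$. Choose elements of $\hat E$ within $\eps$ of $w_2,\dots,w_k$, and a unit vector $x\in C(\N)$ orthogonal to them. Then $|\langle w_i,x\rangle|\leq\eps$, so (a) gives $\dist(x,\R w)\leq5k\eps$. This distance equals $\dist(w,\R x)$, and we take for $z$ the projection of $w$ to $\R x$.
\end{proof}

We fix such subspaces and abbreviate $P_\N=P_{W_\N}$. If $\N'\leq\N$, then $C(\N')$ lies in the closure of $C(\N)$. Part (b) for $\N'$ and part (a) for $\N$ therefore give
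\begin{equation}\label{eq:close}
\|P_{\N'}-P_\N\|\leq9k\eps\, .
\end{equation}

\subsection{The Comparison Map and a Retraction}
For any $E$ and $W\in\Gr_k(\R^n)$, the sign vectors $\sgn_E(w)$ with $w\in W$ are the covectors of an oriented matroid $\mu_E(W)\in\G_k(E)$. The map $\mu_E$ to the finite space $\G_k(E)$ is continuous. So is the map
\[
m\colon|\G_k(E)|\longrightarrow\G_k(E)
\]
that sends a point to the largest element of its supporting chain. By McCord \cite{McCord}, $m$ is a weak homotopy equivalence. Thus two maps from a compact polyhedron to $|\G_k(E)|$ are homotopic if their compositions with $m$ are. Recall also that two continuous maps $f\leq g$ to a finite poset are homotopic.

As in \cite{AD}, choose a semialgebraic triangulation of $\Gr_k(\R^n)$ such that $\mu_E$ has a constant value $\mu_E(\tau)$ on each open simplex $\tau$ \cite[Theorem 9.2.1]{BCR}. The map $\tau\mapsto\mu_E(\tau)$ preserves the order. On the barycentric subdivision it defines the \emph{comparison map}
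\[
\gamma_E\colon\Gr_k(\R^n)\longrightarrow|\G_k(E)|,\qquad m\circ\gamma_E=\mu_E\, .
\]
The last equation determines $\gamma_E$ up to homotopy, and shows that $\res\circ\gamma_{E'}\simeq\gamma_E$.

\begin{theorem}\label{thm:retraction}
Let $E$ be $\eps$-dense with $\eps\leq\frac1{100k}$. There is a continuous map $\rho_E\colon|\G_k(E)|\to\Gr_k(\R^n)$ such that $\rho_E\circ\gamma_E\simeq\mathrm{id}$ and
\begin{equation}\label{eq:rho}
\|P_{\rho_E(t)}-P_{m(t)}\|\leq18k\eps\qquad\text{for all }t\in|\G_k(E)|\, .
\end{equation}
\end{theorem}
\begin{proof}
Let $A$ be a symmetric matrix with $\|A-P_W\|<\frac12$ for some $W\in\Gr_k(\R^n)$. By Weyl's inequality, $k$ eigenvalues of $A$ lie within $\|A-P_W\|$ of $1$, and the others lie within this distance of $0$. The sum $\pi(A)$ of the eigenspaces for eigenvalues above $\frac12$ thus depends continuously on $A$. It satisfies $\|P_{\pi(A)}-A\|\leq\|A-P_W\|$.

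For a point $t$ with barycentric coordinates $t_\N$, the matrix $\sum t_\N P_\N$ lies within $9k\eps$ of $P_{m(t)}$ by \eqref{eq:close}. We set $\rho_E(t)=\pi(\sum t_\N P_\N)$, which gives \eqref{eq:rho}.

If $\N=\mu_E(W)$, then $W\subseteq C(\N)$, so $\|P_W-P_\N\|\leq4k\eps$. For $W'=\rho_E(\gamma_E(W))$ we obtain $\|P_{W'}-P_W\|\leq22k\eps<\frac12$. Hence $\pi\big((1-s)P_W+sP_{W'}\big)$ is the required homotopy.
\end{proof}

\subsection{Passing to the Limit}

\begin{theorem}\label{thm:limit}
For every $E$ there is $\eps>0$ such that for every $\eps$-dense $E'\supseteq E$ the map
\[
\res\colon|\G_k(E')|\longrightarrow|\G_k(E)|
\]
is homotopic to $\gamma_E\circ\rho_{E'}$. Consequently, the maps $\gamma_E$ form an isomorphism in the pro-homotopy category.
\end{theorem}
\begin{proof}
We use the triangulation chosen for $E$, and put $\theta=1/(k(n-k)+2)$. For $W\in\Gr_k(\R^n)$, let $\tau(W)$ be the simplex spanned by the vertices at which $W$ has barycentric coordinate greater than $\theta$. It is a non-empty face of the simplex containing $W$, and it can only grow under a small change of $W$. So $\lambda(W)=\mu_E(\tau(W))$ defines a continuous map $\lambda\leq\mu_E$.

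We claim that there is $\eta>0$ with the following property. For every $W$ and every non-zero covector $X$ of $\lambda(W)$, some unit vector $w\in W$ satisfies
\begin{equation}\label{eq:margin}
X(f)\langle f,w\rangle\geq\eta|f|\qquad\text{for all }f\in E\text{ with }X(f)\neq0\, .
\end{equation}
Fix a simplex $\tau$ and a non-zero covector $X$ of $\mu_E(\tau)$. The points $W$ whose coordinates at all vertices of $\tau$ are at least $\theta$ form a compact set, on which $\mu_E(W)\geq\mu_E(\tau)$. The best constant in \eqref{eq:margin} is therefore a positive continuous function on this set. There are finitely many pairs $(\tau,X)$, so the claim follows.

Choose $\eps\leq\frac1{100k}$ with $23k\eps<\eta$. Let $t\in|\G_k(E')|$, $\N=m(t)$, and $W=\rho_{E'}(t)$. For $X$ and $w$ as above, \eqref{eq:rho} and Lemma \ref{lem:flat} (b) yield $z\in C(\N)$ with $|z-w|\leq23k\eps$. By \eqref{eq:margin}, $X$ lies below the covector $\sgn_E(z)$ of $\res(\N)$. Hence $\lambda(W)\leq\res(\N)$. We have shown that
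\[
m\circ\gamma_E\circ\rho_{E'}=\mu_E\circ\rho_{E'}\ \geq\ \lambda\circ\rho_{E'}\ \leq\ m\circ\res\, .
\]
Thus $\gamma_E\circ\rho_{E'}\simeq\res$. Together with $\rho_{E'}\circ\gamma_{E'}\simeq\mathrm{id}$, this is Morita's criterion for an isomorphism of inverse systems \cite{MS}.
\end{proof}

The limit of an inverse system of compact polyhedra has the shape of that system, and its \v Cech cohomology is the direct limit of the cohomology rings \cite{MS}. This completes the proof of Theorem \ref{main:A}.

\section{The Case of Non-Archimedean Fields}\label{sec:nonarchimedean}

Throughout this section, $\min(k,n-k)\geq7$ and $\max(k,n-k)\geq17$. We first construct, over any $K$, a union of components of a combinatorial Grassmannian that contains no realizable element. We then show that it survives in the limit when $K$ has infinitesimals.

\subsection{An Oriented Matroid with Two Blocks}
A basis $B$ of a uniform oriented matroid is a \emph{mutation} if it bounds a simplicial tope. Fix an element $h\notin B$, and let $D_b$, $b\in B$, be the fundamental cocircuits, normalized by $D_b(h)=+$. Then $B$ is a mutation if and only if the $D_b$ agree on every element outside $B$. The mutations of the dual are the complements of the mutations. See \cite[\S 7.3]{OM}.

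Richter-Gebert \cite{RG} found the first oriented matroid with an element that lies in no mutation. We use the smaller example of Hall \cite{Hall}, see also \cite{GK}: \emph{there is a uniform oriented matroid of rank $4$ on $13$ elements with an element $g$ that lies in no mutation.} It is not realizable, since every hyperplane of an essential real arrangement bounds a simplicial cell \cite{Shannon}.

If $n-k\geq17$, let $\calH$ be Hall's oriented matroid and $r=4$. Otherwise let $\calH$ be its dual and $r=9$. In the second case $g$ lies in every mutation.

Following \cite{GK}, let $\M^0$ be the $2$-sum of two copies of $\calH$ at $g$, that is, their parallel connection \cite{HN} with $g$ deleted. Its ground set consists of two \emph{blocks} of $12$ elements. Its bases are the sets with $r$ elements in one block and $r-1$ in the other. We will use the following property.
\begin{itemize}
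\item[($\ast$)] Contracting $r-1$ elements of one block, and deleting all but one of its remaining elements, gives $\calH$ up to reorientation. The element that is left plays the role of $g$.
\end{itemize}

Replace one element of the first block by a series class $Z_1$, and one element of the second block by a parallel class $Z_2$, so as to obtain an oriented matroid $\M$ of rank $k$ on $n$ elements. This is possible because $k\geq 2r-1$ and $n-k\geq25-2r$. We write its blocks as $[n]=A_1\sqcup A_2$ and fix a chirotope $\chi_\M$.

For $z_1\in Z_1$ and $z_2\in Z_2$, the minor $\M/(Z_1-z_1)\setminus(Z_2-z_2)$ is a reorientation of $\M^0$. We call these minors the \emph{cores}.

\begin{definition}
A \emph{link} is a triple $(S,a,h)$ with $S=(Z_1-z_1)\cup Y$, where $Y$ consists of $r-1$ elements from each block of a core associated to $z_1$, and $a,h$ are elements of this core outside $Y$ that lie in different blocks.
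\end{definition}

If $(S,a,h)$ is a link, then so is $(S,h,a)$, and $S+a$ and $S+h$ are bases of $\M$.

\begin{lemma}\label{lem:links}\
\begin{enumerate}[(a)]
\item Any two bases of $\M$ are joined by a sequence of moves $S+a\mapsto S+h$ along links.
\item There is a basis $b_1,\dots,b_k$ of $\M$ with the following property. For each $j$ there is a $(k-1)$-set $S$ that contains $b_1,\dots,b_{j-1}$ but not $b_j$, contains neither block, and is such that $(S,a,h)$ is a link for all $a,h\notin S$ in different blocks.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Within a core, one move passes between the two types of bases, and two moves achieve any single exchange inside a block. So all bases coming from one core are joined. Every basis of $\M$ comes from some core. A basis that contains $Z_1$ and avoids $Z_2$ comes from all of them.

(b) Fix $z_0\in Z_1$. List the elements of $Z_1-z_0$, then $r-1$ elements of $A_1\setminus Z_1$, and then $r$ elements of $A_2\setminus Z_2$. Put $z_1=b_j$ if $b_j\in Z_1$, and $z_1=z_0$ otherwise. Take $S=(Z_1-z_1)\cup Y$, where $Y$ avoids $Z_1$, $Z_2$, and $b_j$, and contains the earlier elements of the list outside $Z_1$. Such a $Y$ exists since $|A_i\setminus Z_i|=11\geq r$.
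\end{proof}

\subsection{An Open and Closed Set}
For $c\in K$ with $0<c<1$, put
\[
E_c=\{e_i\mid i\in[n]\}\cup\{e_i\pm ce_j,\ e_i\pm c^2e_j\mid i\neq j\}\, .
\]
In the arguments of a chirotope we write $i$ for $e_i$. Let $\calU\subseteq\G_k(E_c)$ be the set of oriented matroids that have a chirotope $\chi$ with
\begin{equation}\label{eq:U}
\chi(S,e_a+ce_h)=\chi(S,e_a-ce_h)=\chi_\M(S,a)\qquad\text{for every link }(S,a,h)\, .
\end{equation}
If $x\in V$ represents $\chi(S,\cdot)$ as in \eqref{eq:Q}, then \eqref{eq:U} says that
\begin{equation}\label{eq:ratio}
\sgn(x_a)=\chi_\M(S,a)\qquad\text{and}\qquad|x_a|>c|x_h|\, .
\end{equation}
Here and in the next proof, bars denote the absolute value $\max(x,-x)$ of the ordering. In particular $\chi$ agrees with $\chi_\M$ on the bases of $\M$. By ($\ast$), every element of $\calU$ has $\calH$ as a minor, up to reorientation. So no element of $\calU$ is realizable.

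\begin{proposition}\label{prop:clopen}
The set $\calU$ is a union of connected components of $\G_k(E_c)$.
\end{proposition}
\begin{proof}
The set is upward closed, since \eqref{eq:U} prescribes non-zero signs. Let $\N\in\calU$ have a chirotope $\chi$ satisfying \eqref{eq:U}. Let $\N'\leq\N$ be an element of $\G_k(E_c)$, with a chirotope $\chi'$ obtained from $\chi$ by setting some values to zero. We show in three steps that $\chi'$ satisfies \eqref{eq:U}.

\emph{Step 1: The basis $b_1,\dots,b_k$ of Lemma \ref{lem:links} (b) is a basis of $\N'$.}
Otherwise there is $j$ such that $T=\{b_1,\dots,b_{j-1}\}$ is independent in $\N'$ and spans $b=b_j$. Let $S\supseteq T$ be as in the lemma, and let $x$ represent the cocircuit $X=\chi(S,\cdot)$ of $\N$. Applying \eqref{eq:ratio} once or twice gives
\begin{equation}\label{eq:dominates}
|x_b|>c^2|x_h|\qquad\text{for all }h\in[n]\, .
\end{equation}

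Extend $T$ to a basis $(h_1,\dots,h_d,T)$ of $\N'$ with $h_i\in[n]$. It is also a basis of $\N$. Let
\[
\sigma_i=\chi(h_1,\dots,h_{i-1},b,h_{i+1},\dots,h_d,T)\,\chi(h_1,\dots,h_d,T)\, .
\]
Choose $\tau_i\in\{\pm1\}$ with $\sigma_i\in\{0,\tau_i\}$, and put $f_i=e_{h_i}-\tau_ic^{-2}e_b$. This is a multiple of an element of $E_c$. By \eqref{eq:Q}, a covector that vanishes at $e_b$ takes the same value at $f_i$ and at $e_{h_i}$. Every value of $\chi'$ involving both $T$ and $b$ is zero, so replacing one argument at a time gives $\chi'(f_1,\dots,f_d,T)=\chi'(h_1,\dots,h_d,T)\neq0$. Hence
\[
\chi(f_1,\dots,f_d,T)=\chi(h_1,\dots,h_d,T)\, .
\]
In the same way, using that $\chi$ is alternating, we get
\[
\chi(f_1,\dots,f_{i-1},b,f_{i+1},\dots,f_d,T)=\chi(h_1,\dots,h_{i-1},b,h_{i+1},\dots,h_d,T)\, .
\]
So $(f_1,\dots,f_d,T)$ is a basis of $\N$, and $\sigma_i$ is the sign of the $f_i$-coordinate of $b$ in this basis. The cocircuit $X$ vanishes on $T$ and not on $b$. Orthogonality with the fundamental circuit of $b$ yields $X(b)=\sigma_iX(f_i)$ for some $i$. But $X(f_i)=-\tau_iX(b)$ by \eqref{eq:dominates}, a contradiction.

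\emph{Step 2: The chirotope $\chi'$ agrees with $\chi_\M$ on all bases of $\M$.}
We only need to show that it is non-zero on them. Suppose that $\chi'(S,h)\neq0$ and $\chi'(S,a)=0$ for some link. Then by \eqref{eq:Q} the two values $\chi'(S,e_a\pm ce_h)$ are non-zero and opposite, which contradicts \eqref{eq:U}. The claim now follows from Step 1 and Lemma \ref{lem:links} (a).

\emph{Step 3: No inequality becomes an equality.}
Suppose that $\chi'(S,p)=0$, where $(S,a,h)$ is a link, $\sigma=\pm1$, and $p=e_a+\sigma ce_h$. We work in a core of this link. Let $A$ be its block containing $h$ if $r=4$, and its block containing $a$ if $r=9$. Contract the elements of $Y$ outside $A$ and restrict to $A\cup\{a,h\}$. By ($\ast$) the result is $\calH$, with $g=a$ if $r=4$ and $g=h$ if $r=9$. In both cases the basis $(Y\cap A)+a$ is not a mutation.

Hence there are $s\in Y\cap A$ and $t\in A\setminus(Y+a+h)$ with $D_a(t)=-D_s(t)$. Put $L=S-s$ and $[uv]=\chi'(L,u,v)$. By Step 2, the brackets of distinct elements among $a,h,s,t$ agree with those of $\M$ and are non-zero. The condition on $s$ and $t$ reads
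\[
[st][sh]=-[at][ah]\, .
\]
From $[sp]=0$ and \eqref{eq:Q} we get $[sa]=-\sigma[sh]$. We also have $[ap]=\sigma[ah]$. As $[sp]=0$, the three-term relation for $s,p,a,t$ gives $[sa][pt]=[st][pa]$. Therefore
\[
[tp]=[sa][st][ap]=-[sh][st][ah]=[at]=-[ta]\, .
\]
However, $(L+t,a,h)$ is a link as well, so \eqref{eq:U} forces $[tp]\in\{0,[ta]\}$. This contradiction shows that $\N'\in\calU$.
\end{proof}

\subsection{Components of the Limit}

\begin{theorem}\label{thm:disconnected}
Suppose that $K$ is not Archimedean, and equip it with any compatible absolute value. Then each of $\G_k(V)$ and $\RG_k(V)$ contains infinitely many pairwise disjoint, non-empty, open and closed subsets.
\end{theorem}
\begin{proof}
If the given absolute value is non-trivial, let $v$ denote it. Otherwise let $v$ be the valuation whose valuation ring is the convex hull of $\Z$ in $K$. In both cases there is $c>0$ with $v(c)<1$.

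Apply Theorem \ref{thm:lifting} to $v$ and to $\chi_\M$, regarded as a function with values $0,\pm1$. We obtain a quotient $\varphi$ of $\Muniv$. For a link $(S,a,h)$, the signed seminorm $\varphi(S,\cdot)$ has modulus $1$ at $e_a$ and modulus $v(c)<1$ at $\pm ce_h$. Hence
\[
\varphi(S,e_a\pm ce_h)=\chi_\M(S,a)\, ,
\]
so $\sgn\varphi$ restricts to an element of $\calU$. By Lemma \ref{lem:signmap}, the restrictions of $\sgn\varphi$ to all $E$ form a point of $\G_k(V)$ over $\calU$. A point of $\RG_k(V)$ over $\calU$ is given by $\varphi$ if the absolute value is non-trivial, and by $\sgn\varphi$ if it is trivial. By Proposition \ref{prop:clopen}, the preimage of $\calU$ in either space is thus non-empty, open, and closed.

Let $\delta$ be the automorphism of $V^*$ that fixes $e_i$ for $i\in A_1$ and multiplies $e_i$ by $c^2$ for $i\in A_2$. It acts on both spaces by homeomorphisms. We claim that the translates of this preimage under the powers of $\delta$ are pairwise disjoint. Fix a link $(S,a,h)$ with $a\in A_1$. Given a point in two translates, restrict it to a finite set containing the two corresponding translates of $E_c$, and let $x$ represent the cocircuit $\chi(S,\cdot)$ there. By \eqref{eq:ratio} for $(S,a,h)$ and $(S,h,a)$, membership in the $j$-th translate implies
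\[
c^{2j+1}<|x_a/x_h|<c^{2j-1}
\]
in the ordering of $K$. These intervals are pairwise disjoint.
\end{proof}

This proves Theorem \ref{main:B}. It has a consequence for the rate of convergence in Theorem \ref{main:A}.

\begin{corollary}\label{cor:nobound}
For every $N\geq1$ there is a real number $0<c<1$ with the following property. For every $E'\subset\R^n$ that contains $E_c$ and has at most $N$ elements, the image of $\res\colon\G_k(E')\to\G_k(E_c)$ meets at least two connected components.
\end{corollary}
\begin{proof}
For fixed $N$ the assertion is a first-order sentence about ordered fields, because the map $\res$ is determined by the signs of finitely many determinants. It holds over the real Puiseux series with $c$ infinitesimal. Indeed, the image then contains an element of $\calU$ by the previous proof, and it contains realizable elements, which lie outside $\calU$. By the Tarski--Seidenberg principle \cite{BCR}, the sentence holds over $\R$.
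\end{proof}

\begin{remark}
For each fixed real $c$, Theorem \ref{thm:limit} shows that the image misses $\calU$ once $E'$ is dense enough. The number of elements of $E_c$ does not depend on $c$, but the number of coordinates needed to remove $\calU$ is unbounded.
\end{remark}

\subsection*{Outlook}
We list three questions that the results above leave open.

\emph{Small ranks.} The bounds $7$ and $17$ in Theorem \ref{main:B} come from Hall's example. We do not know the smallest $k$ for which the limit theorem fails over a non-Archimedean field.

\emph{Valuations over $\R$.} Theorem \ref{main:A} concerns the order complexes $|\G_k(E)|$. We have not determined the shape of $\RG_k(\R^n)$ for $k\geq2$. The homotopies in Section \ref{sec:archimedean} use weak maps, and we do not know how to lift them to paths of valuated matroids.

\emph{Matroid bundles.} Our limit adds coordinates to a fixed vector space. It does not decide whether the union $\MacP(k,\infty)$ of the MacPhersonians is homotopy equivalent to $BO(k)$. By Theorems \ref{main:A} and \ref{main:C}, every oriented matroid lifts to a space with the shape of the real Grassmannian. It would be interesting to know which families of oriented matroids lift as well.

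\begin{thebibliography}{BKKUV}

\bibitem[AD02]{AD} L. Anderson and J. F. Davis, \emph{Mod 2 cohomology of combinatorial Grassmannians}, Selecta Math. (N.S.) \textbf{8} (2002).

\bibitem[Bab93]{Babson} E. Babson, \emph{A combinatorial flag space}, Ph.D. thesis, MIT, 1993.

\bibitem[BB19]{BB} M. Baker and N. Bowler, \emph{Matroids over partial hyperstructures}, Adv. Math. \textbf{343} (2019).

\bibitem[BKKUV]{BKKUV} L. Battistella, K. K\"uhn, A. Kuhrs, M. Ulirsch, and A. Vargas, \emph{Buildings, valuated matroids, and tropical linear spaces}, arXiv:2304.09146.

\bibitem[BLSWZ]{OM} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White, and G. M. Ziegler, \emph{Oriented matroids}, 2nd ed., Cambridge University Press, 1999.

\bibitem[BCR98]{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[Dob25]{Dobbins} M. G. Dobbins, \emph{Homotopy equivalence of Grassmannians and MacPhersonians in rank 3}, arXiv:2504.01180.

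\bibitem[GM92]{GM} I. M. Gelfand and R. D. MacPherson, \emph{A combinatorial formula for the Pontrjagin classes}, Bull. Amer. Math. Soc. \textbf{26} (1992).

\bibitem[GK26]{GK} Q. Gu and K. Knauer, \emph{Neither simpliciality nor mutation connectivity: conjectures of Las Vergnas and Cordovil--Las Vergnas fail}, arXiv:2609.15850.

\bibitem[Hal04]{Hall} H. T. Hall, \emph{Counterexamples in discrete geometry}, Ph.D. thesis, University of California, Berkeley, 2004.

\bibitem[HN11]{HN} W. Hochst\"attler and R. Nickel, \emph{Joins of oriented matroids}, European J. Combin. \textbf{32} (2011).

\bibitem[JSY22]{JSY} P. Jell, C. Scheiderer, and J. Yu, \emph{Real tropicalization and analytification of semialgebraic sets}, Int. Math. Res. Not. (2022).

\bibitem[KK24]{KK} K. K\"uhn and A. Kuhrs, \emph{The signed Goldman--Iwahori space and real tropical linear spaces}, arXiv:2407.02619.

\bibitem[LW81]{LW} J. Lawrence and L. Weinberg, \emph{Unions of oriented matroids}, Linear Algebra Appl. \textbf{41} (1981).

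\bibitem[Liu16]{Liu} G. Liu, \emph{A counterexample to the extension space conjecture for realizable oriented matroids}, arXiv:1606.05033.

\bibitem[MS82]{MS} S. Marde\v si\'c and J. Segal, \emph{Shape theory}, North-Holland, 1982.

\bibitem[McC66]{McCord} M. C. McCord, \emph{Singular homology groups and homotopy groups of finite topological spaces}, Duke Math. J. \textbf{33} (1966).

\bibitem[MZ93]{MZ} N. E. Mn\"ev and G. M. Ziegler, \emph{Combinatorial models for the finite-dimensional Grassmannians}, Discrete Comput. Geom. \textbf{10} (1993).

\bibitem[Mur00]{Murota} K. Murota, \emph{Matrices and matroids for systems analysis}, Springer, 2000.

\bibitem[ORS26]{ORS} J. A. Olarte, F. Rinc\'on, and B. Smith, \emph{The topology of real tropical linear spaces}, arXiv:2612.01369.

\bibitem[Pay09]{Payne} S. Payne, \emph{Analytification is the limit of all tropicalizations}, Math. Res. Lett. \textbf{16} (2009).

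\bibitem[RG93]{RG} J. Richter-Gebert, \emph{Oriented matroids with few mutations}, Discrete Comput. Geom. \textbf{10} (1993).

\bibitem[Sha79]{Shannon} R. W. Shannon, \emph{Simplicial cells in arrangements of hyperplanes}, Geom. Dedicata \textbf{8} (1979).

\end{thebibliography}

\end{document}
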